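# Holomorphic Wentzell semigroups on $C(\overline\Omega)$ for Lipschitz and fractal domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arendt and Sauter proved that the Laplacian with Wentzell boundary conditions on a bounded Lipschitz domain generates a $C_0$-semigroup on $C(\overline\Omega)$. We prove that this semigroup is holomorphic of angle $\pi/2$, which was previously known for $C^{1,\kappa}$ domains. Our theorem covers all bounded uniform domains, bounded measurable coefficients, unbounded complex boundary potentials, and doubling boundary measures of lower dimension greater than $d-2$. It also holds on $L^1$, and for the Dirichlet-to-Neumann semigroup. Holomorphy is not automatic: it fails on the unit disc for a boundary measure with continuous density.

## 1. Introduction

### 1.1. Known results

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded domain with boundary $\Gamma$. Consider the Laplacian with the Wentzell condition
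$$\Delta u+\partial_{\rm n}u+\beta u=0\quad\text{on }\Gamma .$$

For Lipschitz $\Omega$ and complex $\beta\in L^\infty(\Gamma)$, Arendt and Sauter [AS, Theorem 4.1] proved that it generates a $C_0$-semigroup on $C(\overline\Omega)$. They also obtained a continuous kernel. Generation for real coefficients is due to Warma [W] and Nittka [N], and Kunze, Mui and Ploß [KMP] added non-local terms. On fractal domains, [AS] gives semigroups only on Hilbert spaces.

Holomorphy on $C(\overline\Omega)$ has required more regularity. See Engel and Fragnelli [EF] for smooth data. The best result I know is due to Binz and ter Elst [BE]. They obtain the angle $\pi/2$ on $C(\overline\Omega)$ and on $L^1$ for **$C^{1,\kappa}$ domains and Hölder continuous coefficients**.

The situation for the Dirichlet-to-Neumann semigroup is parallel. Ter Elst and Ouhabaz [EO1, EO2] proved Poisson bounds and holomorphy on $C(\Gamma)$ for $C^{1,\kappa}$ domains and Hölder coefficients; see also [EO3]. On Lipschitz domains, Arendt and ter Elst [AE2] proved strong continuity on $C(\Gamma)$ for symmetric Lipschitz coefficients. For symmetric operators with harmonic measure as the boundary measure, Kajino and Murugan [KM] proved kernel estimates for the boundary process on uniform domains.

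### 1.2. Setting

From now on $\Omega$ is a bounded **uniform domain**. This means that any $x,y\in\Omega$ are joined in $\Omega$ by a curve of length at most $C|x-y|$ whose points $\zeta$ satisfy $\min(|x-\zeta|,|y-\zeta|)\le C\operatorname{dist}(\zeta,\Gamma)$. Lipschitz domains, NTA domains and the Koch snowflake domain are uniform. Write $B(x,r)=\{y\in\overline\Omega:|x-y|<r\}$ and $r_*=2\operatorname{diam}\Omega$, and let $m_0$ be Lebesgue measure on $\Omega$.

Let $a\in L^\infty(\Omega;\mathbb R^{d\times d})$ be uniformly elliptic, and put
$$\mathfrak a(u,v)=\int_\Omega a\nabla u\cdot\overline{\nabla v}.$$
Fix $\theta\in[0,\pi/2)$ with $|\arg(a\xi\cdot\bar\xi)|\le\theta$ a.e. for all $\xi\in\mathbb C^d\setminus\{0\}$. For symmetric $a$, take $\theta=0$.

Let $\sigma\neq0$ be a finite Borel measure on $\Gamma$. We use two conditions, with exponents $d-2<s\le d$ and $s'\ge s$. They are required for all $x\in\operatorname{supp}\sigma$ and $0<r\le R\le r_*$:
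$$\sigma(B(x,r))\le Cr^s,\tag{F}$$
$$c\,(r/R)^{s'}\le\frac{\sigma(B(x,r))}{\sigma(B(x,R))}\le C\,(r/R)^s.\tag{D}$$
Condition (D) implies (F). It holds in the following cases:

* surface measure on a Lipschitz boundary ($s=d-1$), multiplied by any measurable weight bounded above and away from zero;
* any Ahlfors $s$-regular measure with $s>d-2$, such as the Hausdorff measure on the Koch snowflake;
* harmonic measure of an NTA domain, by the doubling and Green function estimates of [JK].

Under (F), every $u\in H^1=H^1(\Omega)$ has a unique approximative trace in $L^2(\sigma)$, also written $u$ (see §2). We treat two cases together:

* **(W)** $\mu=m_0+\sigma$ and $X=\overline\Omega$;
* **(DN)** $\mu=\sigma$ and $X=\operatorname{supp}\sigma$.

Fix $p$ and a complex potential $b$ with
$$\frac{s}{s-d+2}<p<\infty,\qquad b\in L^p(\mu).$$
Define $A_b$ in $L^2(\mu)$ by declaring that $A_bf=g$ if some $u\in H^1$ satisfies $u=f$ $\mu$-a.e. and
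$$\mathfrak a(u,v)+\int bu\bar v\,d\mu=\int g\bar v\,d\mu\qquad(v\in H^1).$$
We will see in §2 that $-A_b$ generates a holomorphic semigroup $S$ on $L^2(\mu)$.

In case (W), with $a=I$ and $b=\beta1_\Gamma$, the operator $-A_b$ is the Wentzell Laplacian of [AS]. In case (DN), $A_0$ is the Dirichlet-to-Neumann operator.

### 1.3. New results

**Theorem 1.** *Assume (D). In both cases (W) and (DN) the following hold.*

1. *For every $\psi\in(0,\pi-\theta)$ there are $C,\omega>0$ such that*
$$\|(\lambda+A_b)^{-1}\|_{L^\ell(\mu)\to L^\ell(\mu)}\le C/|\lambda|\qquad(1\le\ell\le\infty,\ |\arg\lambda|\le\psi,\ |\lambda|\ge\omega).$$
2. *$S$ induces holomorphic $C_0$-semigroups of angle at least $\pi/2-\theta$ on $C(X)$ and on $L^\ell(\mu)$ for $1\le\ell<\infty$. The generator on $C(X)$ is the part of $-A_b$ in $C(X)$.*
3. *At each positive time, $S$ has a continuous kernel on $X\times X$.*

The following special case strengthens [AS, Theorem 4.1].

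**Corollary 2.** *Let $\Omega$ be a bounded Lipschitz domain, and let $\beta\in L^p(\Gamma)$ be complex, with $p>d-1$. Then the Laplacian with domain*
$$\{u\in C(\overline\Omega)\cap H^1(\Omega):\ \Delta u\in C(\overline\Omega),\ \ \partial_{\rm n}u+\beta u+\Delta u=0\text{ on }\Gamma\}$$
*generates a holomorphic $C_0$-semigroup of angle $\pi/2$ on $C(\overline\Omega)$. Here $\partial_{\rm n}u\in L^p(\Gamma)$ is defined by Green's formula.*

Condition (F) suffices for generation, but not for holomorphy.

**Theorem 3.** *Consider case (W).*

1. *If (F) holds and $b$ is bounded, then $S$ restricts to a $C_0$-semigroup on $C(\overline\Omega)$.*
2. *Let $\Omega$ be the unit disc, $a=I$ and $b=0$. There is $w\in C(\Gamma)$, positive except for a single zero, such that for $\sigma=w\,\mathcal H^1$ this semigroup is not holomorphic.*

We neither use nor prove pointwise Poisson bounds. Section 2 shows that the resolvent at positive parameters has integrated tails that decay with some small power. Section 3 shows that any such power suffices to transfer invertibility from $L^2$ to $L^\infty$. Section 4 applies this first in the interior and then to a Schur complement on the boundary. Section 5 gives the counterexample.

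Constants $C,c>0$ may depend on the fixed data and on $\psi$. They never depend on the spectral parameter, on points or on radii.

## 2. The resolvent at positive parameters

Assume (F) throughout this section. Fix $q>2$ with
$$q(d-2)<2s,\qquad 1/p<1-2/q.$$
Let $v_{x,r}$ denote the Lebesgue mean of $v$ on $B(x,r)$. We use only three standard facts about uniform domains; see [J] for the first and [BS, GS] for the others.

* $C(\overline\Omega)\cap H^1$ is dense in $H^1$.
* $m_0(B(x,r))\ge cr^d$ for $x\in\overline\Omega$ and $r\le2r_*$. In particular, $m_0$ satisfies (D) with both exponents equal to $d$.
* For some $\kappa\ge1$ and all $x\in\overline\Omega$, $r>0$, the Poincaré inequality holds:
$$\int_{B(x,r)}|v-v_{x,r}|^2\,dm_0\le Cr^2\int_{B(x,\kappa r)}|\nabla v|^2\,dm_0.$$

For a measure $m$, let $m_{x,r}$ be its restriction to $B(x,r)$, normalised to mass one. Call $(x,r,\nu)$ *admissible* if $\nu=m_{x,r}$ and one of the following holds:

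* $m\in\{m_0,\sigma\}$ satisfies (D), $x\in\operatorname{supp}m$ and $r\le r_*$;
* $m\in\{\sigma,m_0+\sigma\}$ and $r=r_*$.

Admissible triples satisfy
$$\nu(B(y,\tau r))\le C\tau^s\qquad(y\in\overline\Omega,\ \tau>0).\tag{2.1}$$
In the second case this follows from (F). In the first, we may assume that $\tau\le1/2$ and that $B(y,\tau r)$ contains a point $y'\in B(x,r)\cap\operatorname{supp}m$. Then $m(B(y',2\tau r))\le C\tau^sm(B(y',r))\le C\tau^sm(B(x,r))$.

The next three lemmas adapt classical arguments: chaining as in [HK], Stampacchia's truncation, and Moser's logarithmic argument [M]. Put $K=2\kappa+1$ and
$$E_{x,r}(v)=r^{2-d}\int_{B(x,Kr)}|\nabla v|^2\,dm_0.$$

**Lemma 2.1.** *For admissible $(x,r,\nu)$ and $v\in C(\overline\Omega)\cap H^1$,*
$$\|v-v_{x,r}\|_{L^q(\nu)}^2\le CE_{x,r}(v).$$

*Proof.* For $y\in B(x,r)$ and $k\ge0$, put $r_k=2^{1-k}r$ and $g_k(y)=\int_{B(y,\kappa r_k)}|\nabla v|^2$. Telescoping the means and using the Poincaré inequality gives
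$$|v(y)-v_{x,r}|\le C\sum_{k\ge0}r_k^{1-d/2}g_k(y)^{1/2}.$$
Let $J=\int_{B(x,Kr)}|\nabla v|^2$. Then $g_k\le J$, and $\int g_k\,d\nu\le C2^{-ks}J$ by Fubini and (2.1). Hence $\|g_k^{1/2}\|_{L^q(\nu)}\le C2^{-ks/q}J^{1/2}$. The resulting series converges because $s/q>d/2-1$. ∎

Taking $r=r_*$ shows that restriction extends to a bounded trace map $H^1\to L^q(m_0+\sigma)$. By approximation, this map commutes with composition with Lipschitz functions and with multiplication by Lipschitz cutoffs. Lemma 2.1 then holds for all $v\in H^1$. Estimating the constant $v_{x,r}$ by means of the lemma gives
$$\|v\|_{L^q(\nu)}^2+|v_{x,r}|^2\le CE_{x,r}(v)+C\|v\|_{L^2(\nu)}^2,\tag{2.2}$$
$$(|v|^2)_{x,r}\le CE_{x,r}(v)\quad\text{if }\ \nu(v=0)\ge1/2.\tag{2.3}$$

In particular, $\|\nabla v\|_2^2+\|v\|_{L^2(\mu)}^2$ is equivalent to $\|v\|_{H^1}^2$. Splitting $b$ into a bounded part and a part that is small in $L^p$ gives, for every $\varepsilon>0$,
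$$\int|b||v|^2d\mu\le\varepsilon\|\nabla v\|_2^2+C_\varepsilon\|v\|_{L^2(\mu)}^2.\tag{2.4}$$
So the form defining $A_b$ is continuous, and it becomes coercive after adding a multiple of the $L^2(\mu)$ inner product. The map $H^1\to L^2(\mu)$ has dense range. By [AE1, Theorem 2.1], $A_b$ is well defined and $-A_b$ generates a holomorphic $C_0$-semigroup. Its adjoint corresponds to $a^{\mathsf T}$ and $\bar b$.

**Lemma 2.2.** *Let $\nu$ be a probability measure, $f\in L^p(\nu)$, and $u\in L^q(\nu)$ real. Suppose that*
$$\|(u-k)^+\|_{L^q(\nu)}^2\le\Lambda\int|f|(u-k)^+d\nu\qquad(k\ge0).$$
*Then $u\le C\Lambda\|f\|_{L^p(\nu)}$ $\nu$-a.e., with $C=C(p,q)$.*

*Proof.* Put $\phi(k)=\nu(u>k)$. For $h>k\geq 0$, Hölder's inequality gives
$$\phi(h)\le(\Lambda\|f\|_p)^q(h-k)^{-q}\phi(k)^{q-1-q/p}.$$
Since $q-1-q/p>1$ and $\phi(0)\le1$, the claim follows from Stampacchia's iteration lemma [AS, Lemma 4.2]. ∎

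Call a real $u\in H^1$ a *subsolution* in $B=B(x,r)$ if $\mathfrak a(u,v)\le0$ for all $0\le v\in H^1$ that vanish outside a compact subset of $B$. Test functions need not vanish on $\Gamma\cap B$.

**Lemma 2.3.** *There is $\gamma\in(0,1)$ with the following property. Let $(x,r,\nu)$ be admissible. Let $u$ be a subsolution in $B(x,2Kr)$, with $u\le1$ there and $\nu(u\le1/2)\ge1/2$. Then $u\le\gamma$ a.e. on $B(x,r/2)$.*

*Proof.* First let $w\ge0$ be a bounded subsolution in $B(x,r)$. Test with $\eta^2w^{2k-1}$, where $k\ge1$ and $\eta$ is a cutoff in $B(x,r)$. By (2.2) for $\nu_0=(m_0)_{x,r}$,
$$\|\eta w^k\|_{L^q(\nu_0)}^2\le Ck^2\bigl(1+r^2\|\nabla\eta\|_\infty^2\bigr)\|w^k1_{\operatorname{supp}\eta}\|_{L^2(\nu_0)}^2.$$
Iterating with $k=(q/2)^j$ and radii $(1+2^{-j})r/2$ gives
$$\operatorname*{ess\,sup}_{B(x,r/2)}w^2\le C(w^2)_{x,r}.\tag{2.5}$$

Now put $h=2(1-u)^++\varepsilon$ and $w=\log^+(1/h)$, where $\varepsilon>0$. In $B(x,2Kr)$, the function $w$ is a convex nondecreasing Lipschitz function of $u$, hence a subsolution. Testing the inequality for $u$ with $\eta^2/h$ gives
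$$\int\eta^2h^{-2}|\nabla u|^2\le C\int|\nabla\eta|^2.$$
Choosing $\eta=1$ on $B(x,Kr)$, we get $E_{x,r}(w)\le C$, independently of $\varepsilon$.

Since $w=0$ where $u\le1/2$, (2.3) and (2.5) give $w\le C_1$ on $B(x,r/2)$. Letting $\varepsilon\to0$ yields $u\le1-e^{-C_1}/2$ there. ∎

Let $t\ge t_0:=r_*^{-2}$. For $f\in L^2(\mu)+L^p(\mu)$, let $Q_tf$ be the unique $u\in H^1$ with
$$\mathfrak a(u,v)+t\int u\bar v\,d\mu=t\int f\bar v\,d\mu\qquad(v\in H^1).$$
As an operator on $L^2(\mu)$, $Q_t=t(t+A_0)^{-1}$. Testing with $u^-$ shows that $Q_t$ is positive. Also $Q_t1=1$, so $\|Q_tf\|_\infty\le\|f\|_\infty$.

Call $m$ a *regular part* of $\mu$ if either $m=\sigma$ and (D) holds, or $m=m_0$ and we are in case (W). Functions in $L^p(m)$ are extended by zero to the other part of $\mu$. Put
$$\Phi_m(x,r)=t\,r^{2-d}\,m(B(x,r)).$$
Then $\Phi_{m_0}(x,r)\asymp tr^2$. For $x\in\operatorname{supp}m$ and $r\le R\le r_*$, condition (D) gives
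$$c(R/r)^{s-d+2}\le\frac{\Phi_m(x,R)}{\Phi_m(x,r)}\le C(R/r)^{D},\qquad D:=\max(s',d).\tag{2.6}$$

**Proposition 2.4.** *$Q_t$ maps $L^p(\mu)$ boundedly into $C(\overline\Omega)$. Moreover, there is $\alpha>0$ such that, for every regular part $m$, every $x\in\operatorname{supp}m$ and every $r\le r_*$,*
$$\|Q_tf\|_\infty\le C\bigl(1+\Phi_m(x,r)\bigr)\|f\|_{L^p(m_{x,r})}\quad\text{if }f\in L^p(m)\text{ vanishes off }B(x,r),\tag{2.7}$$
$$\bigl(Q_t1_{X\setminus B(x,r)}\bigr)(x)\le C\,\Phi_m(x,r)^{-\alpha}.\tag{2.8}$$

*Proof.* **Boundedness.** For (2.7), assume $f\ge0$. Put $u=Q_tf$, $v=(u-k)^+$ and $\nu=m_{x,r}$. Testing with $v$ gives
$$c\|\nabla v\|_2^2+t\int v^2d\mu\le t\int fv\,dm.\tag{2.9}$$
With (2.2) this yields $\|v\|_{L^q(\nu)}^2\le C(1+\Phi_m(x,r))\int fv\,d\nu$. By Lemma 2.2, $u\le k_0$ $\nu$-a.e., where $k_0$ is the right side of (2.7). For $k=k_0$ the right side of (2.9) vanishes. Hence $u\le k_0$ on all of $\Omega$, which proves (2.7).

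The same argument with $m=\mu$ and $r=r_*$ gives $\|Q_tf\|_\infty\le Ct\|f\|_{L^p(\mu)}$.

**Continuity.** By density we may take $f$ real and bounded. Then $u=Q_tf$ satisfies $\mathfrak a(u,v)=\int g\bar v\,d\mu$, with $g=t(f-u)$ bounded.

Let $x\in\overline\Omega$, and let $\mathcal V$ consist of the functions in $H^1$ that vanish a.e. off $B(x,R)$. For small $R$, (2.3) at radius $r_*$ gives $\|v\|_{H^1}\le C\|\nabla v\|_2$ on $\mathcal V$. So there is $w\in\mathcal V$ with $\mathfrak a(w,v)=\int g\bar v\,d\mu$ for all $v\in\mathcal V$.

Test with $(\pm w-k)^+$ and apply Lemma 2.2 to the normalised measure $m_0+\sigma$, with datum $\|g\|_\infty1_{B(x,2R)}$. This gives $\|w\|_\infty\le C\|g\|_\infty R^{s/p}$.

Both $h=u-w$ and $-h$ are subsolutions in $B(x,R)$. For $\rho\le R$, consider $(h-\inf h)/\operatorname{osc}h$ and $(\sup h-h)/\operatorname{osc}h$, with essential bounds taken over $B(x,\rho)$. Unless $h$ is constant there, Lemma 2.3 for Lebesgue measure applies to one of them. With $L=4K$ we obtain
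$$\operatorname{osc}_{B(x,\rho/L)}h\le\gamma\operatorname{osc}_{B(x,\rho)}h.$$
Thus $\operatorname{osc}_{B(x,L^{-n}R)}u\le2\gamma^n\|u\|_\infty+4\|w\|_\infty$. Choosing $R$ small and then $n$ large makes this small uniformly in $x$. Hence $u\in C(\overline\Omega)$.

**Tail estimate.** Let $u=Q_t1_{X\setminus B(x,r)}$. Then $0\le u\le1$, and $u$ is a subsolution in $B(x,r)$. For $\rho\le r$, put $M(\rho)=\sup_{B(x,\rho)}u$ and $\rho'=\rho/(2K)$. Testing with $\eta^2u$ gives
$$t\int_{B(x,\rho')}u^2dm\le C\rho^{d-2}M(\rho)^2,\qquad\text{so}\qquad\int u^2\,dm_{x,\rho'}\le\frac{CM(\rho)^2}{\Phi_m(x,\rho)}.$$
If $\Phi_m(x,\rho)$ exceeds a fixed constant, Chebyshev's inequality gives $m_{x,\rho'}(u\le M(\rho)/2)\ge1/2$. Lemma 2.3 then yields $M(\rho/L)\le\gamma M(\rho)$.

By (2.6), starting from $\rho=r$, this step can be repeated at least $\log\Phi_m(x,r)/(D\log L)-C$ times. This proves (2.8). ∎

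We record two consequences. In case (W), applying (2.7) with $m=m_0$ and $r=t^{-1/2}$ gives
$$\|Q_t1_{\Omega\cap B(x,\rho)}\|_\infty\le C(\rho\sqrt t)^{d/p}\qquad(x\in\overline\Omega,\ \rho\le t^{-1/2}).\tag{2.10}$$

In case (W), and in case (DN) under (D), some regular part $m$ has support $X$. For fixed $r$ we have $\inf_x\Phi_m(x,r)\to\infty$ as $t\to\infty$. Positivity, $Q_t1=1$, (2.8) and uniform continuity therefore give
$$Q_tf\to f\ \text{ uniformly on }X\ \text{ as }t\to\infty\qquad(f\in C(X)).\tag{2.11}$$

## 3. From invertibility on $L^2$ to invertibility on $L^\infty$

The next lemma is of Wiener type. The idea of truncating a kernel and changing the Lebesgue exponent in small steps comes from the theory of localised matrices; see [SS, T]. We prove the version we need, in which the kernel may be unbounded and unit balls may have very different masses.

**Lemma 3.1.** *Let $(Y,\varrho)$ be a compact metric space with a finite Borel measure $m$ of full support. Write $U(x,R)$ for closed balls, and put $V(x)=m(U(x,1))$. Let $T$ be bounded on $L^2(m)$, and suppose that $T$ and $T^*$ map $L^\infty$ into $C(Y)$. Let $M,N\ge1$ and $0<\delta\le1$. Assume the following for all $x\in Y$, $R\ge1$ and $f\in L^\infty$, both for $T$ and for $T^*$:*

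* *(a) $m(U(x,R))\le MR^NV(x)$;*
* *(b) $\|Tf\|_\infty\le M\|f\|_\infty$, and $|Tf(x)|\le MR^{-\delta}\|f\|_\infty$ if $f=0$ on $U(x,R)$;*
* *(c) $|Tf(x)|\le MR^NV(x)^{-1/p}\|f\|_p$ if $f=0$ off $U(x,R)$;*
* *(d) $I-T$ is invertible on $L^2$, with $\|(I-T)^{-1}\|_{2\to2}\le M$.*

*Then $\|(I-T)^{-1}\|_{\infty\to\infty}\le C$. Moreover, for $0<\varepsilon<\delta$, $x_0\in Y$ and $w=(1+\varrho(x_0,\cdot))^\varepsilon$,*
$$|f|\le w\quad\Longrightarrow\quad|(I-T)^{-1}f|\le C_\varepsilon w.\tag{3.1}$$
*The constants depend only on $M,N,\delta,p$ and, in (3.1), on $\varepsilon$.*

*Proof.* **Truncation.** By (a) and (c) with large $R$, $T$ extends to a bounded map $L^p\to C(Y)$. Hence it has a measurable kernel $k$, and $T^*$ has kernel $\overline{k(y,x)}$. By (b), the row and column integrals of $|k|$ are at most $M$.

For $R\ge1$, put $\Lambda=R^{p(N+\delta)}$. Let $T_R$ be the operator whose kernel $k_R$ equals $k$ where
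$$\varrho(x,y)\le R\quad\text{and}\quad|k(x,y)|\le\Lambda/\min(V(x),V(y)),$$
and is zero elsewhere.

The set $\{y\in U(x,R):|k(x,y)|>\Lambda/V(x)\}$ has measure at most $MV(x)/\Lambda$. By (c), the integral of $|k(x,\cdot)|$ over this set is at most $CR^{-\delta}$. Together with (b), this bounds the row integrals of $|k-k_R|$ by $CR^{-\delta}$. The column integrals are treated in the same way. Schur's test gives
$$\|T-T_R\|_{\ell\to\ell}\le CR^{-\delta}\qquad(1\le\ell\le\infty).\tag{3.2}$$
If $\varrho(x,y)\le R$, then $V(x)\le M(2R)^NV(y)$. Therefore
$$|k_R(x,y)|\le C\Lambda R^N/V(x).\tag{3.3}$$

**Raising the exponent.** Suppose that $I-T$ is invertible on $L^\ell$ for some $\ell\in[2,\infty)$, with inverse of norm at most $C_\ell$. In this step constants may also depend on $\ell$ and $C_\ell$. For all large $R$, (3.2) gives $\|(I-T_R)^{-1}\|_{\ell\to\ell}\le2C_\ell$.

Choose $\eta>0$ with $M(e^\eta-1)=1/(4C_\ell)$, and put $e_x=\exp(-\eta\varrho(x,\cdot)/R)$. By Schur's test,
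$$\|e_xT_Re_x^{-1}-T_R\|_{\ell\to\ell}\le1/(4C_\ell).$$
Let $\|f\|_\infty\le1$ and $u=(I-T_R)^{-1}f$. Summing over annuli and using (a), we get
$$\|e_xu\|_\ell^\ell\le(4C_\ell)^\ell\|e_xf\|_\ell^\ell\le CR^NV(x).$$
Hölder's inequality and (3.3) now give, for a.e. $x$,
$$|T_Ru(x)|^\ell\le M^{\ell-1}\int|k_R(x,y)||u(y)|^\ell\,dm(y)\le CR^{N'},\qquad N'=p(N+\delta)+2N.$$
Since $u=f+T_Ru$, we have $\|(I-T_R)^{-1}\|_{\infty\to\infty}\le CR^{N'/\ell}$. By the Riesz–Thorin theorem,
$$\|(I-T_R)^{-1}\|_{\tilde\ell\to\tilde\ell}\le CR^{N'(1/\ell-1/\tilde\ell)}\qquad(\ell\le\tilde\ell\le\infty).$$

If $1/\ell-1/\tilde\ell\le\delta/(2N')$, the product of this bound and (3.2) is at most $CR^{-\delta/2}$. Fix $R$ so that this is at most $1/2$. A Neumann series then inverts $I-T$ on $L^{\tilde\ell}$, with a controlled bound.

The step size $\delta/(2N')$ does not depend on $\ell$. Starting from (d), we therefore reach $\tilde\ell=\infty$ in finitely many steps. The inverses are consistent because $m$ is finite.

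**Weights.** By (b), $\int|k(x,y)|\varrho(x,y)^\varepsilon dm(y)\le C_\varepsilon$. The function $w_R=(1+\varrho(x_0,\cdot)/R)^\varepsilon$ satisfies $|w_R(y)/w_R(x)-1|\le(\varrho(x,y)/R)^\varepsilon$. Hence
$$\|w_R^{-1}Tw_R-T\|_{\infty\to\infty}\le C_\varepsilon R^{-\varepsilon}.$$
For a fixed large $R$, a Neumann series bounds $w_R^{-1}(I-T)^{-1}w_R$ on $L^\infty$. Since $w_R\le w\le R^\varepsilon w_R$, this proves (3.1). ∎

We apply the lemma in a metric adapted to $\Phi_m$.

**Proposition 3.2.** *Let $m$ be a regular part of $\mu$, and let $Y=\operatorname{supp}m$. Consider a family of bounded operators $T$ on $L^2(m)$, each attached to some $t\ge t_0$, for which the inverses $(I-T)^{-1}$ exist and are uniformly bounded on $L^2(m)$. Suppose that both $T$ and $T^*$ map $L^\infty(m)$ into $C(Y)$ with uniformly bounded norm. Suppose also that, for some $\alpha'>0$, both satisfy the following uniformly in $x\in Y$ and $r\le r_*$:*
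$$|Tf(x)|\le C\Phi_m(x,r)^{-\alpha'}\|f\|_\infty\quad\text{if }f=0\text{ on }B(x,r),\tag{3.4}$$
$$|Tf(x)|\le C(1+\Phi_m(x,r))\|f\|_{L^p(m_{x,r})}\quad\text{if }f=0\text{ off }B(x,r).\tag{3.5}$$
*Then the operators $(I-T)^{-1}$ are uniformly bounded on $L^\infty(m)$. If $m=m_0$, then for each sufficiently small $\varepsilon>0$, (3.1) holds uniformly with $w=(1+\sqrt t\,|x_0-\cdot|)^\varepsilon$.*

*Proof.* For $x\ne y$ in $Y$, put $\varphi(x,y)=\Phi_m(x,|x-y|)+\Phi_m(y,|x-y|)$, and put $\varphi(x,x)=0$. The two summands are comparable by doubling. For any $\zeta\in Y$, one of $|x-\zeta|$ and $|y-\zeta|$ is at least $|x-y|/2$. So (2.6) shows that $\varphi$ is a quasi-metric.

A small power of a quasi-metric is comparable to a metric [H, Proposition 14.5]. Thus there are $n\ge1$ and a metric $\varrho$, inducing the Euclidean topology, with
$$\varrho(x,y)^n\asymp\Phi_m(x,|x-y|).$$
The exponent and constants are independent of $t$, since changing $t$ only rescales $\varphi$. For $m=m_0$ we take $\varrho=\sqrt t\,|x-y|$ and $n=2$.

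Fix $x\in Y$ and $R\ge1$. Put $r^+(R)=2\max\{|x-y|:y\in U(x,R)\}$, which is positive because $m$ has no atoms. By (2.6),
$$U(x,R)\subset B(x,r^+(R)),\qquad\Phi_m(x,r^+(R))\le CR^n.$$
If $U(x,R)\ne Y$, put $r^-(R)=\inf\{|x-y|:y\in Y\setminus U(x,R)\}$. Similarly,
$$Y\cap B(x,r^-(R))\subset U(x,R),\qquad\Phi_m(x,r^-(R))\ge cR^n.$$
Hence (3.4) and (3.5) imply (b) and (c) of Lemma 3.1.

Condition (a) is trivial if $U(x,1)=Y$ or $r^+(R)\le r^-(1)$. Otherwise (2.6) gives $(r^+(R)/r^-(1))^{s-d+2}\le CR^n$, and (a) follows from doubling. Now apply Lemma 3.1. ∎

## 4. Proofs of Theorem 1 and Theorem 3(1)

Assume (D). Let $|\arg\lambda|\le\psi$ and $t=|\lambda|\ge t_0$. Put $z=1-\lambda/t$ and $Q=Q_t$, so that $|z|\le2$. The main task is to prove
$$\|(I-zQ)^{-1}\|_{L^\infty(\mu)\to L^\infty(\mu)}\le C.\tag{4.1}$$

**Step 1: the $L^2$ estimate.** For a Borel set $E\subset X$, consider the form
$$\mathfrak b(u,v)=\mathfrak a(u,v)+t\int_{X\setminus E}u\bar v\,d\mu+\lambda\int_Eu\bar v\,d\mu.$$
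The three terms of $\mathfrak b(u,u)$ lie in a sector of opening at most $\theta+\max(\theta,\psi)<\pi$. So there is a real $\chi$, depending only on $\arg\lambda$ and $\theta$, such that
$$\operatorname{Re}\bigl(e^{i\chi}\mathfrak b(u,u)\bigr)\ge c\bigl(\|\nabla u\|_2^2+t\|u\|_{L^2(\mu)}^2\bigr).\tag{4.2}$$
The equation $g-zQ(1_Eg)=f$ is equivalent to $g=f+u$, where $u\in H^1$ solves $\mathfrak b(u,v)=tz\int_Ef\bar v\,d\mu$ for all $v\in H^1$. By the Lax–Milgram lemma and (4.2), $I-zQ1_E$ has a uniformly bounded inverse on $L^2(\mu)$.

In case (DN), take $E=X$. Proposition 2.4, for $a$ and for $a^{\mathsf T}$, verifies the remaining hypotheses of Proposition 3.2 for $T=zQ$. This proves (4.1) in case (DN).

**Step 2: the interior block in case (W).** Write $Q=(Q_{ij})_{i,j\in\{0,1\}}$ on $L^2(m_0)\oplus L^2(\sigma)$. For $E=\Omega$, the operator $I-zQ1_E$ is block triangular, with diagonal entries $I-zQ_{00}$ and $I$. By Step 1,
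$$G=(I-zQ_{00})^{-1}$$
is uniformly bounded on $L^2(m_0)$.

By Propositions 2.4 and 3.2, $G$ is uniformly bounded on $L^\infty(m_0)$. Put $h=t^{-1/2}$ and fix a sufficiently small $0<\varepsilon\le\min(2\alpha,d/p)$. The weighted estimate says that, for every $x\in\overline\Omega$,
$$|f|\le(h+|x-\cdot|)^\varepsilon\quad\Longrightarrow\quad|Gf|\le C(h+|x-\cdot|)^\varepsilon.\tag{4.3}$$

**Step 3: the boundary block.** We eliminate the interior, in the spirit of [EF, BEn]. The Schur complement of $I-zQ_{00}$ in $I-zQ$ is $I-T$, where
$$T=zQ_{11}+z^2Q_{10}GQ_{01}.$$
The inverse of $I-T$ is the lower right block of $(I-zQ)^{-1}$. It is therefore uniformly bounded on $L^2(\sigma)$.

We check the other hypotheses of Proposition 3.2 for $m=\sigma$. It suffices to treat $T$, because $T^*$ is built in the same way from $a^{\mathsf T}$ and $\bar z$. For bounded $f$, the function $Tf$ is continuous, and $\|Tf\|_\infty\le C\|Qf\|_{C(\overline\Omega)}$ by Step 2. This gives the uniform $L^\infty$ bound and, by (2.7), also (3.5).

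For (3.4), let $x\in\operatorname{supp}\sigma$, $|f|\le1$, and $f=0$ on $B(x,r)$. We may assume $\Phi:=\Phi_\sigma(x,r)\ge1$. Put $u=Qf$. By (2.8),
$$|Q_{11}f(x)|=|u(x)|\le C\Phi^{-\alpha}.$$
For $y\in B(x,r/2)$, (2.8) with $m=m_0$ gives $|u(y)|\le C(h/r)^{2\alpha}$. Also $|u|\le1$ everywhere. Hence
$$|u(y)|\le C\Bigl(\frac{h+|x-y|}{r}\Bigr)^\varepsilon\qquad(y\in\Omega).$$
By (4.3), the function $g=GQ_{01}f$ satisfies the same bound. It also satisfies $|g|\le C$.

Let $0<\rho\le r$, and split $g$ into its parts outside and inside $B(x,\rho)$. Using (2.8) with $m=\sigma$ for the outer part, we obtain
$$|Q_{10}g(x)|\le C\Phi_\sigma(x,\rho)^{-\alpha}+C\Bigl(\frac{h+\rho}r\Bigr)^\varepsilon\bigl(Q1_{\Omega\cap B(x,\rho)}\bigr)(x).$$
The last term is at most $C(\rho/r)^\varepsilon$. For $\rho\ge h$ this is immediate. For $\rho<h$ it follows from (2.10) and $\varepsilon\le d/p$.

Choose $\rho=r\Phi^{-1/(2D)}$. Then $\Phi_\sigma(x,\rho)\ge c\Phi^{1/2}$ by (2.6), so
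$$|Tf(x)|\le C\Phi^{-\alpha/2}+C\Phi^{-\varepsilon/(2D)}.$$
This proves (3.4). By Proposition 3.2, $(I-T)^{-1}$ is uniformly bounded on $L^\infty(\sigma)$.

The solution of $(I-zQ)(g_0,g_1)=(f_0,f_1)$ is
$$g_1=(I-T)^{-1}(f_1+zQ_{10}Gf_0),\qquad g_0=G(f_0+zQ_{01}g_1).$$
All operators here are uniformly bounded on $L^\infty$. This proves (4.1) in case (W).

**Step 4: the potential.** The operator $(I-zQ)^{-1}=I+zQ(I-zQ)^{-1}$ preserves $C(X)$. Define $P_\lambda$ on $C(X)$ by
$$P_\lambda u=t^{-1}(I-zQ)^{-1}Q(bu).$$
Positivity and the resolvent identity give $t^{-1}Q_t\le t_0^{-1}Q_{t_0}$. Hence, for each $k>0$,
$$\bigl\|t^{-1}Q_t|b|\bigr\|_\infty\le k/t+C\|(|b|-k)^+\|_{L^p(\mu)}.$$
By (4.1), $\|P_\lambda\|\to0$ as $|\lambda|\to\infty$ in the sector.

For large $|\lambda|$, (2.4) and (4.2) show that $\lambda+A_b$ is invertible on $L^2(\mu)$. For $f\in L^\infty(\mu)$ we then have
$$(\lambda+A_b)^{-1}f=t^{-1}(I+P_\lambda)^{-1}(I-zQ)^{-1}Qf\in C(X).\tag{4.4}$$
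Indeed, the right side $u$ satisfies $u=Q(zu+(f-bu)/t)$ on $X$, which is the weak form of $(\lambda+A_b)u=f$.

This proves assertion 1 for $\ell=\infty$. Applying it to $a^{\mathsf T}$ and $\bar b$ gives $\ell=1$ by duality. Interpolation gives the remaining exponents.

**Step 5: generation.** For large real $\lambda=t$ we have $z=0$. By (4.4) and (2.11),
$$t(t+A_b)^{-1}f=(I+P_t)^{-1}Q_tf\to f\quad\text{in }C(X)\qquad(f\in C(X)).\tag{4.5}$$
By density and assertion 1, the same convergence holds in $L^\ell(\mu)$ for all $f\in L^\ell(\mu)$, $\ell<\infty$. On each of these spaces, the operators $(\lambda+A_b)^{-1}$ therefore form the resolvent of a densely defined operator. On $C(X)$ this operator is the part of $-A_b$.

For each $\psi\in(\pi/2,\pi-\theta)$, assertion 1 gives the sectorial resolvent estimate on a translate of $\{|\arg\lambda|\le\psi\}$. The generation theorem for holomorphic semigroups yields the angle $\pi/2-\theta$. The semigroups are consistent with $S$ because their resolvents are. This proves assertion 2.

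**Step 6: the kernel.** Fix a large $t$. The operator $(t+A_b)^{-1}$ is bounded on $L^1$ and, by (4.4), from $L^p$ to $C(X)$. For $2\le\ell\le p$, interpolation shows that it maps $L^\ell$ into $L^{\tilde\ell}$ with $1/\ell-1/\tilde\ell\ge1/(2p)$. So some power of it maps $L^2$ into $C(X)$.

Holomorphy on $L^2$ now gives $S(\tau)L^2\subset C(X)$ for all $\tau>0$, and likewise $S(\tau)^*L^2\subset C(X)$. By [AE2, Theorem 2.1], these two inclusions are equivalent to the existence of continuous kernels. This completes the proof of Theorem 1. ∎

**Proof of Theorem 3(1).** For real $\lambda=t$, estimate (4.1) is trivial because $z=0$. So in case (W), Step 4 for real $\lambda$ and (4.5) need only (F). If $b$ is bounded, then $\|P_t\|\le\|b\|_\infty/t$. Hence, for large $t$,
$$\|(t+A_b)^{-1}\|_{C(\overline\Omega)\to C(\overline\Omega)}\le(t-\|b\|_\infty)^{-1}.$$
The domain is dense by (4.5), and the Hille–Yosida theorem applies. ∎

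## 5. Proof of Theorem 3(2)

In the variable $\log y$, the operator $y^2\partial_y^2$ has a drift term. We place rescaled copies of this operator near one boundary point and use the drift to build approximate eigenfunctions with large imaginary eigenvalues.

Let $\Omega\subset\mathbb C$ be the unit disc. For $\xi>0$, let $\zeta_\pm(\xi)$ be the two points of $\Gamma$ at distance $e^{-\xi}$ from $1$. Note that $|\zeta_\pm'(\xi)|\ge e^{-\xi}$.

**The measure.** Fix $n\geq1$; we mostly suppress this index. Multiplying $e^{-i\xi}$ by a slowly varying cutoff, choose $F\in C_c^\infty(0,\infty)$ with $\|F\|_\infty=1$ and $\|F'+iF\|_\infty\le1/n$. Choose $0<\tau\le1/n$ with $\tau\|F''\|_\infty\le1/n$.

Put $H(y)=F(\tau\log y)$, extended by zero. It is supported in some interval $[1,y_n]$. Since $-\tau^{-1}y^2H''(y)=(F'-\tau F'')(\tau\log y)$, we have
$$|iH-\tau^{-1}y^2H''|\le2/n,\qquad\|H''\|_\infty\le3/n.\tag{5.1}$$

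For a large number $l=l_n$, put $t=t_n=e^{3l/2}$. On the two arcs $\{\zeta_\pm(l+y):1\le y\le y_n\}$, define
$$d\sigma=\frac{\pi\tau}{2ty^2}\,dy.$$
Its density $w$ with respect to arc length is positive, continuous, and at most $2e^{y_n-l/2}$.

Choose $l_n\to\infty$ so quickly that all these arcs are disjoint and $w\le1/n$ on the $n$-th pair. Interpolate $w$ linearly in the gaps, and set $w(1)=0$. Then $w$ is continuous on $\Gamma$ and positive off $1$. The measure $\sigma=w\mathcal H^1$ satisfies (F) with $s=1$.

**The test functions.** Define
$$u(x)=\frac12\sum_\pm\int H''(y)\log|x-\zeta_\pm(l+y)|\,dy.$$
This is a single layer potential with a smooth density of mean zero. Use the expansion
$$\log|re^{i\phi}-e^{i\vartheta}|=-\sum_{j\ge1}\frac{r^j}j\cos j(\phi-\vartheta).$$
It shows that $u$ is harmonic and smooth on $\overline\Omega$, and that $\partial_{\rm n}u$ is $-\pi$ times the density. Thus
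$$\mathfrak a(u,v)=-\frac\pi2\sum_\pm\int H''(y)\,\overline{v(\zeta_\pm(l+y))}\,dy=t\int g\bar v\,d\mu,$$
where $g=-\tau^{-1}y^2H''(y)$ on the $n$-th pair of arcs and $g=0$ elsewhere in $\overline\Omega$. Equivalently,
$$u=Q_t(u+g).\tag{5.2}$$

For $x\neq1$, put $y_0=-\log|x-1|-l$ and $u_0(x)=H(y_0)$, and put $u_0(1)=0$. Then $u_0$ is continuous, vanishes off $B(1,e^{-l})$, and has supremum norm $1$. Integration by parts gives
$$u_0(x)=\int H''(y)\log\max(|x-1|,e^{-l-y})\,dy.$$
By the triangle inequality,
$$1-e^{-|y-y_0|}\le\frac{|x-\zeta_\pm(l+y)|}{\max(|x-1|,e^{-l-y})}\le1+e^{-|y-y_0|}.$$
The function $\log(1-e^{-|y|})$ is integrable on $\mathbb R$. So (5.1) gives $\|u-u_0\|_\infty\le C/n$, and in particular $\|u\|_\infty\to1$. Also by (5.1), $|iu_0+g|\le2/n$ on all of $\Gamma$.

**Conclusion.** Let $z=1-i$. By (5.2),
$$(I-zQ_t)u=Q_t(iu+g)=iQ_t(u-u_0)+Q_t\bigl((iu_0+g)1_\Gamma\bigr)+iQ_t(u_01_\Omega).$$
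The first two terms are $O(1/n)$ in the supremum norm. By (2.10), the third is at most $C(e^{-l}\sqrt t)^{2/p}=Ce^{-l/(2p)}$. Hence $\|(I-zQ_t)u\|_\infty\to0$, while $\|u\|_\infty\to1$.

Since $(I-zQ_t)^{-1}=I+zt(it+A_0)^{-1}$, it follows that
$$\|t_n(it_n+A_0)^{-1}\|_{C(\overline\Omega)\to C(\overline\Omega)}\to\infty .$$
For the generator of a holomorphic semigroup these norms stay bounded as $t_n\to\infty$. So the semigroup is not holomorphic. ∎
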